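# Nodal interpolation between changing finite element meshes: stability, sharp error bounds and blow-up for the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive finite element codes often move the solution from one mesh to the next by nodal interpolation. This paper determines when the resulting backward Euler method for the heat equation converges. The method is stable if each mesh is kept for a time $\Lambda h^2$ before it is coarsened. On quasi-uniform meshes the $L^2$ error for elements of degree $k$ is then $O(\tau+(|\log h|+M)h^{k+1})$, where $M$ counts the coarsenings at a single point, not their total number. For linear elements, neither the factor $M$ nor the waiting time can be removed. Alternating bisection and coarsening with $\tau\sim h^2$ converges to a wrong diffusion equation, which may be ill-posed. A strip of mesh changes that crosses the domain once can amplify the solution by $e^{c/h}$, although $M$ stays bounded.

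## 1. Introduction

In this paper we give an a priori analysis of the backward Euler finite element method for the heat equation on changing meshes, with nodal interpolation as the transfer between meshes. We prove stability and error bounds for any number of mesh changes, provided a time of order $h^2$ passes before each coarsening. We then show by counterexamples that these results are sharp for linear elements.

Interpolation is local and needs no linear solve. In a bisection hierarchy it just discards the values at the removed nodes, and it is widely used, see, e.g., [19, 18]. Its analysis is difficult because the time step is a contraction in $L^2$ and in the energy norm, while interpolation is a contraction in neither. A constant factor may therefore be lost at each coarsening.

The positive result rests on two observations. First, the energy created by a coarsening is at most $ch^2$ times the dissipation rate, so the dissipation during the waiting time absorbs it. Second, the maximal inequality for the heat semigroup lets us sum the transfer defects *inside* the spatial norm. Defects committed at different places therefore do not add up. The counterexamples use an explicit Fourier symbol and, for the moving strip, a trace estimate.

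We review the earlier work according to the transfer used.

*Transfer by $L^2$-projection.* This transfer is always $L^2$-stable. Dupont [10] proved error bounds for it and showed that frequent mesh changes can nevertheless prevent convergence. Eriksson and Johnson [11] obtained optimal order, up to a logarithm, if at each step either the spaces decrease or $h^2/\tau$ is small. See also [6].

*Transfer by interpolation.* The closest earlier work is by Trompert and Verwer [22]. They analysed the implicit Euler method on locally refined finite difference grids, including the accumulation of interpolation errors. They work in the maximum norm, in which the Galerkin step is in general not a contraction. The effects of refinement on time error control are studied in [2, 1, 13], and an accumulating mass drift under coarsening is observed numerically in [18].

*A posteriori estimates.* The bounds in [14, 5, 21] contain mesh-change indicators whose spatial norms are accumulated in time. They do not say whether these indicators stay bounded.

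To our knowledge, it has been open whether the Galerkin method with interpolation is stable and convergent when the number of coarsenings is unbounded. We also know of no earlier bound in which mesh changes are counted pointwise in space.

Sections 2 and 3 describe the problem and the method. Section 4 states the two main theorems, which are proved in Sections 5 and 6. Section 7 draws consequences for adaptive algorithms.

## 2. The heat equation

Let $d\in\{2,3\}$. Either $\Omega\subset\mathbb R^d$ is a bounded convex polytope and $V=H^1_0(\Omega)$, or $\Omega=\mathbb R^d/\mathbb Z^d$ and $V=H^1(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$. With $A=-\Delta$ on $V\cap H^2(\Omega)$, we consider
$$
\partial_tu+Au=f\quad\text{in }(0,T],\qquad u(0)=u^0 .
$$
We use two classical estimates:
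$$
|w|_{H^2}\le c\|Aw\|,\qquad \Big\|\sup_{s>0}|e^{-sA}\psi|\Big\|\le c\|\psi\|. \tag{2.1}
$$
The first is elliptic regularity [12]. For the second, $|e^{-sA}\psi|$ is bounded by the Gaussian convolution of $|\psi|$, extended by zero or periodically. It is hence bounded by the Hardy–Littlewood maximal function, which is bounded on $L^2$ [20].

## 3. Spatial and temporal discretizations

### 3.1. The method

Let $0=t_0<\dots<t_N\le T$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max\tau_n$. Let $\mathcal T_0,\dots,\mathcal T_N$ be conforming simplicial meshes with a common shape-regularity constant $\varrho$ and element diameters $h_K\le h\le 2$. They need not be nested or quasi-uniform.

Let $V_n\subset V$ be the Lagrange space of degree $k\ge1$ on $\mathcal T_n$, and $I_n$ the nodal interpolation. Given $U^0\in V_0$, the method determines $U^n\in V_n$ by
$$
(U^n-I_nU^{n-1},v)+\tau_n(\nabla U^n,\nabla v)=\tau_n(f(t_n),v)\qquad\forall v\in V_n. \tag{3.1}
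$$

We denote by $Q_n$ the $L^2$-projection and by $R_n$ the Ritz projection onto $V_n$. On the torus, $R_n$ is chosen to preserve the mean. The discrete Laplacian $A_n\colon V_n\to V_n$ is given by $(A_nv,z)=(\nabla v,\nabla z)$. We abbreviate
$$
|||z|||:=h^{-1}\|z\|+\|\nabla z\| .
$$
The standard estimate [3] for the Ritz projection reads
$$
|||w-R_nw|||\le ch^m\|w\|_{H^{m+1}},\qquad w\in V\cap H^{m+1}(\Omega),\quad 1\le m\le k. \tag{3.2}
$$
For $m=1$ the norm on the right may be replaced by $|w|_{H^2}$.

### 3.2. Coarsened regions and waiting time

Let $\omega_n$ be the union of those $K\in\mathcal T_n$ that are not contained in an element of $\mathcal T_{n-1}$. Let $\tilde\omega_n$ be the union of all $K'\in\mathcal T_{n-1}$ that meet $\omega_n$. We call $n$ a *coarsening step* if $\omega_n\neq\emptyset$, and write $\mathcal C$ for the set of these steps. This includes general remeshing, but not pure refinement.

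We assume throughout that local sizes change by a bounded factor in a coarsening step:
$$
\gamma^{-1}h_K\le h_{K'}\le\gamma h_K\qquad\text{if } K\in\mathcal T_n,\ K\subset\omega_n,\ K'\in\mathcal T_{n-1},\ K\cap K'\ne\emptyset. \tag{3.3}
$$
The total and the pointwise number of coarsenings are
$$
L:=\#\mathcal C,\qquad M:=\Big\|\sum_{n}\mathbf 1_{\tilde\omega_n}\Big\|_{L^\infty(\Omega)} .
$$

For $n\in\mathcal C$, let $\mathcal W_n=\{1\le j\le n-1:\ \mathcal T_j=\dots=\mathcal T_{n-1}\}$ be the last run of steps on the old mesh. The meshes have *waiting time* $\delta>0$ if
$$
\sum_{j\in\mathcal W_n}\tau_j\ge\delta\qquad\text{for all }n\in\mathcal C .
$$
The sets $\mathcal W_n$ are pairwise disjoint, so that $M\le L\le T/\delta$.

## 4. Main results

### 4.1. Stability and convergence

The last part of the first theorem uses the hypothesis
$$
\|\nabla(w-R_nw)\|_{L^\infty}\le c_Rh^k\|w\|_{W^{k+1,\infty}}\qquad\text{for all }w\in V\cap W^{k+1,\infty}(\Omega)\text{ and all }n. \tag{4.1}
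$$
On convex polytopes it follows from the $W^{1,\infty}$-stability of $R_n$. This is known for quasi-uniform meshes [17, 9] and for mildly graded ones [8]. We set $\ell_h=1+\log(1+T/h^2)$.

**Theorem 4.1.** *There is $\Lambda\geq1$, depending only on $\Omega,k,\varrho,\gamma$, such that the following holds for arbitrary step sizes whenever the meshes have waiting time $\delta\ge\Lambda h^2$.*

*(a) Stability: for all $n\le N$,*
$$
\|\nabla U^n\|^2+\frac12\sum_{j=1}^n\tau_j\|A_jU^j\|^2\le\|\nabla U^0\|^2+c\sum_{j=1}^n\tau_j\|f(t_j)\|^2 .
$$

*(b) Convergence: if $u\in C^1([0,T];V\cap H^{k+1})\cap C^2([0,T];L^2)$ and $U^0=I_0u^0$, then*
$$
\max_n\|U^n-u(t_n)\|\le C\big(\tau+(\ell_h+\sqrt{ML}\,)\,h^{k+1}\big).
$$

*(c) Pointwise counting: if in addition (4.1) holds and $u\in C([0,T];W^{k+1,\infty})$, then*
$$
\max_n\|U^n-u(t_n)\|\le C\big(\tau+(\ell_h+M)\,h^{k+1}\big).
$$

*The constant $c$ depends only on $\Omega,k,\varrho,\gamma$. The constant $C$ depends also on $T$ and the norms of $u$, and in (c) on $c_R$.*

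**Remark.** Suppose that a refinement zone crosses the domain once, and that a region of measure $O(\tau)$ behind it is coarsened in every step. Then $L\sim\tau^{-1}$, while $M=O(1)$. Summing the norms of the transfer defects would give $h^{k+1}\tau^{-1/2}$. Part (c) gives the optimal order up to the logarithm.

### 4.2. Wrong limits and blow-up

Let $k=1$, $f=0$ and $\Omega=\mathbb R^2/\mathbb Z^2$. For $a,p\in\mathbb N$ and $H=1/p$, divide $\Omega$ into rectangles of width $H$ and height $H/a$. The coarse mesh $\mathcal T_c$ cuts each rectangle along its rising diagonal. The fine mesh $\mathcal T_f$ cuts along both diagonals, so it arises from $\mathcal T_c$ by one newest-vertex bisection of every triangle.

We take $\mathcal T_0=\mathcal T_c$, $U^0=I_0u^0$ and $\tau_n=\tau=\lambda H^2$ with a fixed $\lambda>0$. We set
$$
\nu=\frac1{1+36(1+a^2)\lambda},\qquad 
D=(1+\nu)\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{3\nu}4\Big(a+\frac1a\Big)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
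$$

**Theorem 4.2.** *In (a) and (b), let $\mathcal T_n=\mathcal T_f$ for odd $n$ and $\mathcal T_n=\mathcal T_c$ for even $n$.*

*(a) Wrong limit: let $u^0$ be a trigonometric polynomial. As $H\to0$ and $2n\tau\to t$, we have $U^{2n}\to v(t)$ in $L^2$, where*
$$
\partial_tv=\operatorname{div}(D\nabla v),\qquad v(0)=u^0 .
$$

*(b) Blow-up: let $a=3$ and $\lambda<1/720$. Then $D$ has a negative eigenvalue. There are a real-analytic $u^0$ and $c>0$ such that, for every $t>0$ and all sufficiently small $H$,*
$$
\|U^{2n}\|\ge e^{ct/H^2}\qquad\text{whenever }2n\tau\ge t .
$$

*(c) Blow-up with bounded $M$: let $a=3$ and $\lambda<1/720$. There are $M_0\in\mathbb N$, $\rho>1$ and a sequence $H\to0$ with the following property. For each $H$ there are meshes $\mathcal T_0,\dots,\mathcal T_N$, in which each rectangle is cut as in $\mathcal T_c$ or as in $\mathcal T_f$, such that*
$$
M\le M_0,\qquad t_N=O(H),\qquad \sup_{U^0\neq0}\frac{\|U^N\|}{\|U^0\|}\ge\rho^{1/H}.
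$$
*Moreover, there is $u^0\in C^\infty(\Omega)$ for which $\|U^N\|$ is unbounded as $H\to0$.*

**Remark (sharpness).** Take $a=1$, $u^0=\cos 2\pi(x_1+x_2)$ and any $\lambda\ge2\Lambda$. The alternating meshes then satisfy the waiting condition, and $M=L$. As $H\to0$ and $t_N\to T$ with $N$ even, we have $Mh^2\to T/\lambda$. By Theorem 4.2(a), the error at $t_N$ tends to
$$
2^{-1/2}e^{-8\pi^2T}\big(1-e^{-20\pi^2\nu T}\big)\ge c(T)/\lambda .
$$
So the term $Mh^2$ in Theorem 4.1 is attained.

The same example fails to converge for every fixed $\lambda$. Hence linear elements converge, as $h,\tau\to0$, for all mesh sequences with waiting time $\delta$ *if and only if* $h^2/\delta\to0$. Finally, Theorem 4.2(c) shows that a bound on $M$ cannot replace the waiting condition.

## 5. Proof of Theorem 4.1

We first bound the transfer defect
$$
J^n:=I_nU^{n-1}-U^{n-1}
$$
by a local approximation error (Section 5.1). After deriving the error equation (Section 5.2), we absorb the energy of the defects into the dissipation (Section 5.3). A duality argument then gives the $L^2$ bound (Section 5.4), and Section 5.5 combines the estimates. The constants $c$ depend only on $\Omega,k,\varrho,\gamma$.

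### 5.1. The transfer defect

**Lemma 5.1.** *Let $v\in V_{n-1}$, $1\le m\le k$ and $w\in H^{m+1}(\Omega)$. Then $I_nv-v$ vanishes outside $\omega_n$, and*
$$
|||I_nv-v|||\le c\big(\|\nabla(v-w)\|_{\tilde\omega_n}+h^m|w|_{H^{m+1}(\tilde\omega_n)}\big).
$$

*Proof.* On an element of $\mathcal T_n$ that is not part of $\omega_n$, the function $v$ is a polynomial of degree at most $k$, so $I_nv=v$ there.

Now let $K\subset\omega_n$ be an element, and let $\tilde K$ be the union of the old elements meeting $K$. Put $|z|_K=h_K^{-1}\|z\|_K+\|\nabla z\|_K$. By scaling,
$$
|I_nz|_K\le ch_K^{d/2-1}\|z\|_{L^\infty(K)}. \tag{5.1}
$$
Write $v=\chi+\zeta+w$ with $\chi=v-I_{n-1}w$ and $\zeta=I_{n-1}w-w$. Since $m+1>d/2$, the standard interpolation estimates and (3.3) give
$$
|(I_n-1)w|_K+|\zeta|_K+\|\nabla\zeta\|_{\tilde K}+h_K^{d/2-1}\|\zeta\|_{L^\infty(K)}\le ch_K^m|w|_{H^{m+1}(\tilde K)} .
$$
With (5.1), this also bounds $|(I_n-1)\zeta|_K$.

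From $\chi$ we may subtract its value at a point of $K$, because $I_n$ preserves constants. Then (5.1), the inverse estimate on the old elements and (3.3) yield
$$
|(I_n-1)\chi|_K\le ch_K^{d/2}\|\nabla\chi\|_{L^\infty(K)}\le c\|\nabla\chi\|_{\tilde K}\le c\big(\|\nabla(v-w)\|_{\tilde K}+\|\nabla\zeta\|_{\tilde K}\big).
$$
By (3.3) and shape regularity, the sets $\tilde K$ have bounded overlap. Squaring and summing over $K$ proves the claim. ∎

For $v\in V_n$, let $E_nv\in V\cap H^2$ be its elliptic reconstruction [15], defined by $AE_nv=A_nv$. On the torus, $E_nv$ is given the same mean as $v$. Then $v=R_nE_nv$, so (2.1) and (3.2) imply
$$
h|E_nv|_{H^2}+|||E_nv-v|||\le ch\|A_nv\|. \tag{5.2}
$$
We measure the high-frequency part of $v$ by
$$
\mathcal K_n(v):=\inf\big\{h\|A_nv_1\|+\|\nabla v_2\|:\ v=v_1+v_2,\ v_1,v_2\in V_n\big\}.
$$

**Lemma 5.2.** *For $v\in V_{n-1}$ and $z\in V$,*
$$
|||I_nv-v|||\le c\,\mathcal K_{n-1}(v),\qquad |(\nabla v,\nabla z)|\le c\,\mathcal K_{n-1}(v)\,|||z||| .
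$$

*Proof.* Let $v=v_1+v_2$ and $w=E_{n-1}v_1$. For the first bound, apply Lemma 5.1 with $m=1$ to the pairs $(v_1,w)$ and $(v_2,0)$, and use (5.2). For the second, use (5.2) in the identity
$$
(\nabla v,\nabla z)=(A_{n-1}v_1,z)+(\nabla(v_1-w),\nabla z)+(\nabla v_2,\nabla z).\qquad ∎
$$

### 5.2. The error equation

We compare $U^n$ with functions $u^n$. In parts (b) and (c) we take $u^n=u(t_n)$, and in part (a) we take $u^n=0$. Define
$$
\begin{aligned}
\theta^n&=U^n-R_nu^n, &\eta^n&=u^n-R_nu^n,\\
\hat\theta^{n-1}&=I_nU^{n-1}-R_nu^{n-1},&\hat\eta^{n-1}&=u^{n-1}-R_nu^{n-1}.
\end{aligned}
$$
The error $e^n=U^n-u^n$ satisfies
$$
e^n=\theta^n-\eta^n,\qquad e^{n-1}+J^n=\hat\theta^{n-1}-\hat\eta^{n-1}, \tag{5.3}
$$
and in both differences the two gradients are $L^2$-orthogonal.

By (3.1),
$$
\theta^n-\hat\theta^{n-1}+\tau_nA_n\theta^n=\tau_nQ_nr^n,\qquad r^n:=f(t_n)-Au^n-R_n\frac{u^n-u^{n-1}}{\tau_n}. \tag{5.4}
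$$
Testing with $A_n\theta^n$ gives
$$
\|\nabla\theta^n\|^2-\|\nabla\hat\theta^{n-1}\|^2+\tau_n\|A_n\theta^n\|^2\le\tau_n\|r^n\|^2. \tag{5.5}
$$

### 5.3. The energy estimate

**Lemma 5.3.** *If the meshes have waiting time $\delta\ge h^2$, then for $n\in\mathcal C$*
$$
\mathcal K_{n-1}(\theta^{n-1})^2\le\frac{4h^2}\delta\sum_{j\in\mathcal W_n}\tau_j\|A_j\theta^j\|^2+6\sum_{j\in\mathcal W_n}\tau_j\|r^j\|^2 .
$$

*Proof.* Call the two sums $X$ and $Y$. On $\mathcal W_n$, equation (5.4) is the backward Euler method on the fixed space $V_{n-1}$. Split $\theta^j=\theta_1^j+\theta_2^j$, where $\theta_1$ solves the homogeneous recursion and $\theta_2$ starts from zero. As in (5.5),
$$
\|\nabla\theta_2^{n-1}\|^2+\sum_{j\in\mathcal W_n}\tau_j\|A_{n-1}\theta_2^j\|^2\le Y .
$$
The norms $\|A_{n-1}\theta_1^j\|$ are nonincreasing in $j$. Therefore
$$
\delta\|A_{n-1}\theta_1^{n-1}\|^2\le\sum_{j\in\mathcal W_n}\tau_j\|A_{n-1}\theta_1^j\|^2\le2X+2Y .
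$$
Hence $\mathcal K_{n-1}(\theta^{n-1})^2\le4h^2\delta^{-1}(X+Y)+2Y$. ∎

Let
$$
\varepsilon_j=\|\nabla\eta^{j-1}\|_{\tilde\omega_j}+h^k|u^{j-1}|_{H^{k+1}(\tilde\omega_j)},
$$
which is zero for $j\notin\mathcal C$. We collect the data terms in
$$
Z_n=\sum_{j=1}^n\Big(\tau_j\|r^j\|^2+\varepsilon_j^2+\big|\|\nabla\eta^j\|^2-\|\nabla\hat\eta^{j-1}\|^2\big|\Big).
$$

**Proposition 5.4.** *If $\Lambda$ is large enough and $\delta\ge\Lambda h^2$, then*
$$
\|\nabla e^n\|^2+\frac12\sum_{j=1}^n\tau_j\|A_j\theta^j\|^2\le\|\nabla e^0\|^2+cZ_n,\qquad \sum_{j=1}^n|||J^j|||^2\le c\big(\|\nabla e^0\|^2+Z_n\big).
$$

*Proof.* Put $\kappa_j=\mathcal K_{j-1}(\theta^{j-1})$ for $j\in\mathcal C$, and $\kappa_j=0$ otherwise. Split $U^{j-1}=\theta^{j-1}+R_{j-1}u^{j-1}$. We apply Lemma 5.2 to the first part, and Lemma 5.1 with $w=u^{j-1}$ to the second. This gives
$$
|||J^j|||\le c(\kappa_j+\varepsilon_j). \tag{5.6}
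$$
Since $J^j$ is supported in $\tilde\omega_j$, Lemma 5.2 and (5.6) yield
$$
\|\nabla(e^{j-1}+J^j)\|^2-\|\nabla e^{j-1}\|^2=2(\nabla\theta^{j-1}-\nabla\eta^{j-1},\nabla J^j)+\|\nabla J^j\|^2\le c(\kappa_j^2+\varepsilon_j^2).
$$
By the orthogonality in (5.3) and by (5.5),
$$
\|\nabla e^j\|^2-\|\nabla(e^{j-1}+J^j)\|^2+\tau_j\|A_j\theta^j\|^2\le\tau_j\|r^j\|^2+\|\nabla\eta^j\|^2-\|\nabla\hat\eta^{j-1}\|^2 .
$$
Adding the two inequalities and summing over $j$, we obtain, with $c_0=c_0(\Omega,k,\varrho,\gamma)$,
$$
\|\nabla e^n\|^2+\sum_{j=1}^n\tau_j\|A_j\theta^j\|^2\le\|\nabla e^0\|^2+cZ_n+c_0\sum_{j=1}^n\kappa_j^2 .
$$
The sets $\mathcal W_j$ are disjoint, so Lemma 5.3 gives
$$
\sum_{j=1}^n\kappa_j^2\le\frac4\Lambda\sum_{j=1}^n\tau_j\|A_j\theta^j\|^2+6Z_n. \tag{5.7}
$$
The choice $\Lambda=\max(1,8c_0)$ proves the first estimate. The second follows from the first, (5.6) and (5.7). ∎

### 5.4. Pointwise accumulation of the defects

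The next bound needs no waiting time. It follows the duality method of [11], except in the treatment of the defects. Let $s^n=Q_nr^n+(R_n-1)(u^n-u^{n-1})/\tau_n$.

**Proposition 5.5.** *We have*
$$
\begin{aligned}
\|e^N\|\le{}&\|e^0\|+c\Big\|\sum_n|J^n|\Big\|+\sum_n\tau_n\|s^n\|+\ell_h\max_n\|\eta^n\|\\
&+ch\Big(\sum_n\tau_n\|A_n\theta^n\|^2\Big)^{1/2}+h\|\nabla e^N\| .
\end{aligned}
$$

*Proof.* By (5.3) and (5.4),
$$
e^n-e^{n-1}=J^n+\tau_ns^n-\tau_nA_n\theta^n .
$$
For $\varphi\in V\cap H^2$ we have $(A_n\theta^n,\varphi)=(E_n\theta^n,A\varphi)$. Thus
$$
(e^n,\varphi+\tau_nA\varphi)-(e^{n-1},\varphi)=(J^n+\tau_ns^n,\varphi)+\tau_n(\theta^n-E_n\theta^n-\eta^n,A\varphi).
$$
Let $\|\psi\|=1$, and define
$$
\varphi^{N+1}=(1+h^2A)^{-1}\psi,\qquad\varphi^n=(1+\tau_nA)^{-1}\varphi^{n+1}\quad(n=N,\dots,1).
$$
Choosing $\varphi=\varphi^n$ and summing, we get
$$
(e^N,\varphi^{N+1})=(e^0,\varphi^1)+\sum_n(J^n+\tau_ns^n,\varphi^n)+\sum_n\tau_n(\theta^n-E_n\theta^n-\eta^n,A\varphi^n). \tag{5.8}
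$$

The spectral theorem gives
$$
\|\varphi^n\|\le1,\qquad |(e^N,\psi-\varphi^{N+1})|\le h\|\nabla e^N\|,\qquad \|A\varphi^n\|\le\frac1{h^2+t_N-t_{n-1}} .
$$
The last bound implies $\sum_n\tau_n\|A\varphi^n\|\le\ell_h$. Testing the dual recursion with $A\varphi^n$ gives
$$
\sum_n\tau_n\|A\varphi^n\|^2\le\|\nabla\varphi^{N+1}\|^2\le h^{-2}.
$$
Together with $\|\theta^n-E_n\theta^n\|\le ch^2\|A_n\theta^n\|$ from (5.2), these bounds control all terms of (5.8) except those containing $J^n$.

For these, note that $(1+tA)^{-1}=\int_0^\infty e^{-s}e^{-stA}\,ds$. Each $\varphi^n$ is therefore an average of the functions $e^{-sA}\psi$ with respect to a probability measure in $s$. So $|\varphi^n|\le\sup_s|e^{-sA}\psi|$ almost everywhere, for all $n$. By (2.1),
$$
\Big|\sum_n(J^n,\varphi^n)\Big|\le\int_\Omega\Big(\sum_n|J^n|\Big)\sup_{s>0}|e^{-sA}\psi|\,dx\le c\Big\|\sum_n|J^n|\Big\| .
$$
Taking the supremum over $\psi$ finishes the proof. ∎

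### 5.5. Proof of Theorem 4.1

(a) For $u^n=0$ we have $e^n=\theta^n=U^n$ and $Z_n=\sum_{j\le n}\tau_j\|f(t_j)\|^2$. The claim is Proposition 5.4.

(b) It suffices to bound $e^N$. Now $r^n=\partial_tu(t_n)-R_n(u^n-u^{n-1})/\tau_n$. Taylor's formula, (3.2) and the interpolation estimate give
$$
\|r^n\|+\|s^n\|\le C(\tau+h^{k+1}),\qquad |||e^0|||+|||\eta^n|||+|||\hat\eta^{n-1}|||\le Ch^k,
$$
as well as $\|\nabla(\eta^n-\hat\eta^{n-1})\|\le C\tau_nh^k$. With $\Theta^2=\sum_n\varepsilon_n^2$, it follows that
$$
\|\nabla e^0\|^2+Z_N\le C(\tau^2+h^{2k}+\Theta^2).
$$
At almost every point, at most $M$ of the defects are nonzero. Hence
$$
\Big\|\sum_n|J^n|\Big\|^2\le M\sum_n\|J^n\|^2\le Mh^2\sum_n|||J^n|||^2 .
$$
Propositions 5.4 and 5.5 now yield
$$
\|e^N\|\le C\big(\tau+\ell_hh^{k+1}+(1+\sqrt M)\,h\,(\tau+h^k+\Theta)\big).
$$
We have $Mh^2\le T/\Lambda$, and $\Theta=0$ if $M=0$. Therefore
$$
\|e^N\|\le C\big(\tau+(\ell_h+M)h^{k+1}+\sqrt M\,h\,\Theta\big). \tag{5.9}
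$$
Since $\Theta^2\le CLh^{2k}$ and $M\le L$, this proves (b).

(c) By (4.1), $\varepsilon_n^2\le Ch^{2k}|\tilde\omega_n|$. Hence $\Theta^2\le Ch^{2k}M|\Omega|$, and (5.9) gives the claim. ∎

## 6. Proof of Theorem 4.2

A *cycle* consists of one step on a refined mesh followed by one step on $\mathcal T_c$. We compute the symbol of a cycle in Section 6.1 and deduce (a) and (b) in Section 6.2. For (c), we show that the growth persists in a slowly moving frame (Section 6.3) and survives localization to a strip (Section 6.4). All spaces are complexified.

### 6.1. The symbol of a cycle

For $\kappa\in2\pi\mathbb Z^2$, put $\xi=(H\kappa_1,H\kappa_2/a)$. Let $\phi_\xi$ be the interpolant of $e^{i\kappa\cdot x}$ on $\mathcal T_c$. Let $\psi_\xi$ be the finite element function on $\mathcal T_f$ that equals $e^{i\kappa\cdot x}$ at the centres of the rectangles and vanishes at their corners.

These two functions span a joint eigenspace of the grid translations in the fine space. Their span is therefore invariant under the fine time step. Interpolation onto $\mathcal T_c$ maps $\alpha\phi_\xi+\beta\psi_\xi$ to $\alpha\phi_\xi$.

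Scale a rectangle to the unit square, so that $H^2|\nabla v|^2$ becomes $|\partial_1v|^2+a^2|\partial_2v|^2$. Let $B$ be the pyramid function of the centre, and let $v$ be a coarse function with corner values $v_{ij}$. Integration over the four triangles gives
$$
\int B^2=\frac16,\qquad\int(\partial_iB)^2=2,\qquad\int vB=\frac{v_{00}+v_{11}}8+\frac{v_{10}+v_{01}}{24},
$$
$$
\int\partial_iv\,\partial_iB=\frac{v_{00}+v_{11}-v_{10}-v_{01}}2\qquad(i=1,2).
$$
Let $b=1+a^2$. In the basis $(\phi_\xi,\psi_\xi)$, the mass matrix and $H^2$ times the stiffness matrix are
$$
\begin{pmatrix}m_0&m_1\\m_1&1/6\end{pmatrix},\qquad\begin{pmatrix}s_0&s_1\\s_1&2b\end{pmatrix},
$$
with
$$
\begin{aligned}
m_0&=\tfrac12+\tfrac16\big(\cos\xi_1+\cos\xi_2+\cos(\xi_1+\xi_2)\big),& s_0&=4\sin^2\tfrac{\xi_1}2+4a^2\sin^2\tfrac{\xi_2}2,\\
m_1&=\tfrac14\cos\tfrac{\xi_1+\xi_2}2+\tfrac1{12}\cos\tfrac{\xi_1-\xi_2}2,& s_1&=-2b\sin\tfrac{\xi_1}2\sin\tfrac{\xi_2}2 .
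\end{aligned}
$$
As Gram matrices on one rectangle, the first is positive definite and the second is positive semidefinite for every real $\xi$.

Put $g=\frac16+2b\lambda$. By Cramer's rule, the fine step maps $\phi_\xi$ to $\alpha\phi_\xi+\beta\psi_\xi$ with
$$
\alpha=1-\lambda\,\frac{s_0g-s_1(m_1+\lambda s_1)}{(m_0+\lambda s_0)g-(m_1+\lambda s_1)^2}. \tag{6.1}
$$
A cycle with $\mathcal T_f$ thus multiplies $\phi_\xi$ by
$$
\sigma(\xi)=\alpha\,\frac{m_0}{m_0+\lambda s_0}.
$$
This function is real, even, analytic, $2\pi$-periodic and independent of $H$.

Let $q=\xi_1^2+a^2\xi_2^2$. Up to $O(|\xi|^4)$ we have $s_0=q$ and $s_1=-\frac b2\xi_1\xi_2$. Up to $O(|\xi|^2)$ we have $m_0=1$ and $m_1=\frac13$, so the denominator in (6.1) is $1/(18\nu)+O(|\xi|^2)$. This gives
$$
\alpha=1-\lambda\big(q+\nu(2q+3b\xi_1\xi_2)\big)+O(|\xi|^4),
$$
and hence
$$
\sigma(\xi)=1-2\lambda\Big((1+\nu)q+\tfrac32\nu b\,\xi_1\xi_2\Big)+O(|\xi|^4)=1-2\tau\,\kappa\cdot D\kappa+O(H^4|\kappa|^4). \tag{6.2}
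$$

### 6.2. Proof of (a) and (b)

(a) Fix $\kappa$. By (6.2), $\sigma(\xi)^n\to e^{-t\kappa\cdot D\kappa}$, and $\phi_\xi\to e^{i\kappa\cdot x}$ uniformly. The claim follows by linearity.

(b) For $a=3$ we have $\nu=(1+360\lambda)^{-1}$. The eigenvalue of $D$ in the direction $(1,-1)$ is $1-\frac32\nu$, which is negative exactly when $\lambda<1/720$. By (6.2),
$$
\sigma(y,-y/3)=1+4\lambda\big(\tfrac32\nu-1\big)y^2+O(y^4). \tag{6.3}
$$
So there are $y_0>0$ and $\rho_0>1$ with $\sigma(y,-y/3)\ge\rho_0$ for $y\in[y_0,2y_0]$.

Take
$$
u^0=\sum_{j\ge1}e^{-j}\cos2\pi j(x_1-x_2).
$$
For small $H$, choose $j$ with $y=2\pi jH\in[y_0,2y_0]$. All Fourier coefficients of $u^0$ are nonnegative, so aliasing causes no cancellation. The coefficient of $\phi_{(y,-y/3)}$ in $U^0$ is therefore at least $e^{-j}/2$. Distinct modes are orthogonal, and $\|\phi_\xi\|^2=m_0\ge\frac14$. We conclude that
$$
\|U^{2n}\|\ge\tfrac14e^{-y_0/(\pi H)}\rho_0^n .
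$$
Since $n\ge t/(2\lambda H^2)$, this proves (b). ∎

### 6.3. Growth in a moving frame

From now on $a=3$ and $\lambda<1/720$. The next lemma is an instance of the saddle-point analysis of convective instabilities [4].

**Lemma 6.1.** *There are $\xi_2\in2\pi\mathbb Q\setminus\{0\}$ and $Q\in\mathbb N$ such that the numbers*
$$
b_n=\frac1{2\pi}\int_{-\pi}^\pi\big(e^{iz}\sigma(z,\xi_2)^Q\big)^n\,dz
$$
*satisfy $\Gamma:=\lim_{n\to\infty}|b_n|^{1/n}>1$.*

*Proof.* For $\xi_2=0$ we have $s_1=0$, and (6.1) becomes
$$
\alpha=\frac{m_0g-m_1^2}{m_0g-m_1^2+\lambda s_0g},\qquad m_0g>m_1^2 .
$$
Hence $\sigma(\cdot,0)$ is positive and has its only maximum, modulo $2\pi$, at $0$. By (6.2) this maximum is nondegenerate.

For small $\xi_2\ne0$, the function $\sigma(\cdot,\xi_2)$ is therefore still positive and has a unique nondegenerate maximum point $z_*$. By (6.3), the maximum exceeds $1$. Fix such a $\xi_2\in2\pi\mathbb Q$. Then $\Phi=\log\sigma(\cdot,\xi_2)$ is periodic and holomorphic in a strip around the real axis, with $\Phi(z_*)>0$ and $\Phi''(z_*)<0$.

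For large $Q$, the equation $Q\Phi'(z)+i=0$ has a solution $z_Q$, and $z_Q\to z_*$ as $Q\to\infty$. The function $x\mapsto\operatorname{Re}\Phi(x+i\operatorname{Im}z_Q)$ is stationary at $\operatorname{Re}z_Q$ and converges to $\Phi$ in $C^2$. For large $Q$, this stationary point is therefore its unique maximum point and is nondegenerate.

By periodicity we may move the integration to the line $\operatorname{Im}z=\operatorname{Im}z_Q$. Laplace's method [16, Chapter 4] gives
$$
b_n\sim c\,n^{-1/2}\exp\big(n(Q\Phi(z_Q)+iz_Q)\big),\qquad c\ne0 .
$$
Thus $\log\Gamma=Q\operatorname{Re}\Phi(z_Q)-\operatorname{Im}z_Q$, which is positive for large $Q$. ∎

Fix $\xi_2$ and $Q$ as in the lemma, and fix $\rho\in(1,\Gamma)$. We consider only those $p$ for which $p\xi_2\in2\pi\mathbb Z$.

### 6.4. The moving strip and proof of (c)

**Matrix form.** We restrict to functions with $v(x_1,x_2+H/3)=e^{i\xi_2}v(x_1,x_2)$. Such a function on $\mathcal T_f$ has coordinates $(\alpha_j,\beta_j)$, $j\in\mathbb Z/p\mathbb Z$. Here $\alpha_j$ belongs to the coarse hat functions on the $j$th vertical grid line, and $\beta_j$ to the pyramids in the $j$th column of rectangles.

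After normalization, the mass matrix $\mathbf M$ and the system matrix $\mathbf L$ of a time step are Hermitian, block circulant and block tridiagonal. Their entries do not depend on $p$. By Section 6.1, their spectra lie in a fixed compact subset of $(0,\infty)$.

For a set $S$ of columns, let $\chi_S$ be the projection that sets $\beta_j=0$ for $j\notin S$. A time step on the mesh in which exactly the columns in $S$ are refined is given by
$$
B_S=(\chi_S\mathbf L\chi_S+1-\chi_S)^{-1}\chi_S\mathbf M. \tag{6.4}
$$
The corresponding cycle is $G_S=B_\emptyset\chi_\emptyset B_S$, acting on the range of $\chi_\emptyset$, which we identify with $\mathbb C^p$. In the Euclidean operator norm, these matrices have the following properties.

- The norms $\|G_S\|$ are bounded uniformly in $S$ and $p$.
- $G_\emptyset$ is circulant with eigenvalues in $(0,1]$, so $\|G_\emptyset\|\le1$.
- If all columns are refined, then $G_{\rm all}$ is circulant with symbol $\sigma(\cdot,\xi_2)$.
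- $\operatorname{rank}(G_S-G_\emptyset)\le\#S$. Indeed, by Galerkin orthogonality, $B_S-B_\emptyset$ maps into the $\mathbf L$-orthogonal complement of the range of $\chi_\emptyset$ in the range of $\chi_S$.

Let $(\Sigma\alpha)_j=\alpha_{j+1}$ be the cyclic shift, and put $P_S=\Sigma G_S^Q$.

**Proposition 6.2.** *There is $W\in\mathbb N$ such that, for $S=\{1,\dots,W\}$ and all sufficiently large $p$, the spectral radius of $P_S$ exceeds $\rho$.*

*Proof.* We compare two bounds for $d_n=\operatorname{tr}(P_S^n-P_\emptyset^n)$.

*Upper bound.* Suppose that the spectral radius of $P_S$ is at most $\rho$. The matrix $K=P_S-P_\emptyset$ has rank at most $QW$, and its norm is bounded by a constant $C_0$ independent of $W$ and $p$. For $|z|<1/\rho$, the perturbation determinant
$$
F(z)=\frac{\det(1-zP_S)}{\det(1-zP_\emptyset)}=\det\big(1-zK(1-zP_\emptyset)^{-1}\big)
$$
is holomorphic and has no zeros. It satisfies
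$$
|F(z)|\le\Big(1+\frac{C_0}{\rho-1}\Big)^{QW},\qquad \log F(z)=-\sum_{n\ge1}\frac{d_n}nz^n .
$$
Carathéodory's inequality states that if $\sum_{n\geq1} c_nz^n$ has real part at most $C$ on $|z|<R$, then $|c_n|\le2CR^{-n}$. It yields
$$
|d_n|\le C_1W\,n\rho^n\qquad\text{for all }n, \tag{6.5}
$$
with $C_1$ independent of $n$, $W$ and $p$.

*Lower bound.* Since $\Gamma>\rho$, we can fix $n$ with $|b_n|-2>C_1n\rho^n$. Put $\epsilon=1/(4Qn+10)$.

As in [7], we approximate the inverse in (6.4) by a polynomial in the same matrix. The spectra lie in a fixed compact subset of $(0,\infty)$, so one polynomial serves for all $S$ and $p$. This produces matrices $\tilde P_S$ with
$$
\|\tilde P_S^n-P_S^n\|\le\epsilon\qquad\text{for all }S\text{ and }p .
$$
They are products of banded matrices. Hence there is $R$, independent of $S$ and $p$, such that the $j$th row of $\tilde P_S^n$ depends only on $S\cap[j-R,j+R]$.

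Let $S=\{1,\dots,W\}$ with $W>2R$, and let $p$ be large. Then $\tilde P_S^n-\tilde P_\emptyset^n$ has at most $W+2R$ nonzero rows. In $W-2R$ of them, the diagonal entry equals the constant diagonal entry of $\tilde P_{\rm all}^n-\tilde P_\emptyset^n$. The other diagonal entries, at most $4R$ in number, are bounded by a constant $C_2$ independent of $W$ and $p$.

The diagonal entry of $P_{\rm all}^n$ is a Riemann sum for $b_n$, so it is within $\epsilon$ of $b_n$ for large $p$. That of $P_\emptyset^n$ has modulus at most $1$. Consequently,
$$
|\operatorname{tr}(\tilde P_S^n-\tilde P_\emptyset^n)|\ge(W-2R)(|b_n|-1-3\epsilon)-4RC_2 .
$$
The matrix $(P_S^n-P_\emptyset^n)-(\tilde P_S^n-\tilde P_\emptyset^n)$ has norm at most $2\epsilon$ and rank at most $QnW+W+2R$. The modulus of its trace is at most the product of these two numbers. Since $(2Qn+5)\epsilon=\frac12$, we obtain
$$
|d_n|\ge W\big(|b_n|-\tfrac32\big)-C_3,
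$$
with $C_3$ independent of $W$ and $p$.

Fix $W>\max(2R,2C_3)$. Then $|d_n|\ge W(|b_n|-2)>C_1Wn\rho^n$ for all large $p$. This contradicts (6.5). ∎

**Proof of (c).** Take $S$ from Proposition 6.2. For $l=0,\dots,p-1$ in turn, perform $Q$ cycles in which the columns $S+l$ are refined. This takes $N=2Qp$ steps, so $t_N=2Q\lambda H$.

Each column belongs to $W$ of the sets $S+l$. The regions $\tilde\omega_n$ contain at most one further column on each side. Hence $M\le M_0:=Q(W+2)$.

Since $G_{S+l}=\Sigma^{-l}G_S\Sigma^l$ and $\Sigma^p=1$, the whole evolution is
$$
G_{S+p-1}^Q\cdots G_{S+1}^QG_S^Q=P_S^{\,p} .
$$
It has an eigenvalue of modulus greater than $\rho^p=\rho^{1/H}$. The real solution operator has the same $L^2$ operator norm as its complexification, so its norm is at least $\rho^{1/H}$.

Finally, suppose that $\|U^N\|$ stays bounded as $H\to0$ for every $u^0\in C^\infty(\Omega)$. By the Banach–Steinhaus theorem in this Fréchet space, there is $s$ such that $\|U^N\|\le C\|u^0\|_{C^s}$ uniformly in $H$. On the other hand, every $U^0$ is the interpolant of a sum $u^0$ of disjoint bump functions with
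$$
\|u^0\|_{C^s}\le CH^{-s}\|U^0\|_{L^\infty}\le CH^{-s-1}\|U^0\| .
$$
This would give $\rho^{1/H}\le CH^{-s-1}$, which is false for small $H$. ∎

## 7. Consequences for adaptive algorithms

Theorem 4.1 gives a safeguard that can be added to any adaptive loop respecting (3.3). Reset a clock at every mesh change, accept refinements at any time, and accept a coarsening only when the clock has reached $\Lambda h^2$. The method is then stable, whatever the marking strategy and the step sizes. Theorem 4.2(c) shows that limiting how often each element may be coarsened does not achieve this.

Proposition 5.5 also identifies a computable quantity that measures the effect of the transfers, namely $\|\sum_n|J^n|\|$. It never exceeds the usual sum $\sum_n\|J^n\|$, and it is much smaller when the coarsened regions move.

Two questions remain open. Our waiting time involves the largest element diameter, and we do not know whether a condition using only local mesh sizes suffices on strongly graded meshes. Also, sharpness is proved here only for linear elements.
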